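\documentclass[11pt,reqno,a4paper,oneside]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\T}{\mathsf{T}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Real sums of squares formulas beyond the Hurwitz--Radon bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hurwitz problem asks how many squares of bilinear forms are needed to
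write the product of two sums of $n$ squares. Over the real field the
Hurwitz--Radon theorem gives the upper bound $O(n^2/\log n)$. Hrube\v{s} has
lowered this bound over the complex field, by a method that does not produce
real sums of squares. We show that the Hurwitz--Radon bound is not the true
order over the reals, and that it fails to be so by more than any power of
$\log n$: for every $n$, at most $4n^2\,2^{-(\log_2 n)^{1/4}}$ squares suffice,
with coefficients in $\Z[1/2]$. A formula can be regarded as a triple algebra
like those of Fox and Tkachev. Our main tool is a power construction, which from
any formula produces another whose saving over the trivial formula is the
square of the original saving. Like Cayley--Dickson doubling, it starts from a
Hurwitz algebra. Unlike doubling, it preserves the composition law at every step.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
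\tableofcontents

\section{Introduction}

This paper concerns the polynomial identities
\begin{equation}\label{sos}
(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_s^2)=z_1^2+\dots+z_t^2,
\end{equation}
in which each $z_k$ is a bilinear form in $x$ and $y$ with real coefficients.
Such an identity is a \emph{formula of size $[r,s,t]$}. The oldest examples
express the multiplicativity of the norm on the complex numbers, the quaternions,
and the octonions. In general, formulas give rise to quadratic maps between
spheres and to immersions of projective spaces. We refer to \cite{Sh} for these
connections and for the history of the subject.

Let $r*s$ be the least $t$ for which a formula of size $[r,s,t]$ exists. The
problem of determining this number was posed by Hurwitz in 1898 \cite{Hu1}, and
even the order of growth of $n*n$ is unknown. Trivially $n\le n*n\le n^2$. The
topological methods that began with Hopf \cite{Ho} and Stiefel \cite{St} give
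lower bounds that are linear in $n$. In the other direction, the theorem of
Radon \cite{Ra} and Hurwitz \cite{Hu2} implies
\begin{equation}\label{HR}
n*n=O(n^2/\log n).
\end{equation}
Many further families of formulas have been found, see \cite{Sh,LMO}. As far as
we know, none of them improves the order in \eqref{HR} over the real field.

The problem also makes sense over other coefficient rings. Hrube\v{s},
Wigderson, and Yehudayoff proved the lower bound $\Omega(n^{6/5})$ for formulas
with integer coefficients \cite{HWY2}. They also showed that a lower bound
$\Omega(n^{1+\varepsilon})$ over the complex field would imply an exponential
lower bound for noncommutative circuits computing the permanent \cite{HWY1}. The
closest predecessor of the present work is the paper \cite{Hr} of Hrube\v{s}, who
constructed formulas with $O(n^{1.62})$ squares over the complex field and over
fields of positive characteristic. Over the reals his construction gives an
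indefinite quadratic form on the right side of \eqref{sos}, so it does not decide
whether \eqref{HR} is sharp. Our main result shows that it is not.

\begin{theorem}\label{th:main}
Let $r,s\ge n\ge1$ be integers. There is a formula of size $[r,s,t]$ with
coefficients in $\Z[1/2]$ and
\[
t\le 4\,rs\,2^{-(\log_2 n)^{1/4}}.
\]
In particular, $n*n=o\bigl(n^2/(\log n)^A\bigr)$ for every constant $A$.
\end{theorem}

The same bound therefore holds over the rationals and over every commutative
ring in which $2$ is invertible. If the second factor in \eqref{sos} may be
quasipolynomially longer than the first, the saving comes close to a power of $r$.

\begin{theorem}\label{th:second}
Let $l\ge2$ be even and put $\theta=\log l/\log 2l$. For every $k\ge0$ there is a
formula of size $[r,s,t]$ with coefficients in $\Z[1/2]$ such that
\[
\log_2r=3(2l)^k,\qquad \log_2 s\le(\log_2 r)^l,\qquad
t\le rs\,2^{-(\log_2r)^\theta}.
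\]
\end{theorem}

Theorem~\ref{th:main} does not give a bound $O(n^{2-\varepsilon})$, and we do not
know whether such a bound holds over the reals.

Our setting has a parallel in the work of Fox and Tkachev \cite{FT} on cubic
minimal cones. They get past the rigidity of the Hurwitz algebras in two moves.
First, they allow the multiplication operators to be partial isometries, which
leads to their \emph{quasicomposition} algebras. Second, they replace
Cayley--Dickson doubling by a \emph{tripling}, which spreads the trilinear form
of a product over three summands whose roles can be permuted. A formula
\eqref{sos} is a triple of this kind in which the summands have different
dimensions and two of them obey the quasicomposition law. Our construction passes
back and forth between these two summands. No theorem of \cite{FT} is needed, and
the Hurwitz problem is not treated there.

Call $rs/t$ the \emph{gain} of a formula. Tensor products would multiply gains,
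but a tensor product of formulas is in general not a formula. We repair it in
three steps.
\begin{itemize}
\item \textbf{Packing.} The quasicomposition law on the second summand turns a
formula into a family of subspaces indexed by a vector space over $\F$. Two of
the subspaces are orthogonal whenever a certain quadratic form vanishes on the
difference of their indices. Such families behave well under tensor products.
\item \textbf{Signing.} The pairs that are not orthogonal in the tensor product
are detected by a matrix of small rank over $\F$. This matrix is realized as the
anticommutation pattern of a family of orthogonal matrices.
\item \textbf{Assembly.} A packing and a signing combine into a new formula. The
first summand of this formula consists of the indices alone, so it stays small,
and the process can be repeated at moderate cost.
\end{itemize}

Several ingredients have earlier sources. The idea of pairing Clifford monomials
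with vectors that are orthogonal whenever the monomials commute is that of
Hrube\v{s} \cite{Hr}. Families of subspaces with prescribed orthogonality
relations are studied in quantum graph theory \cite{MR}. The use of matrices of
small rank over a finite field, and of their Kronecker products, to control
products of graphs goes back to Haemers \cite{Ha}. The device in
Proposition~\ref{pro:pack} is that of superdense coding \cite{BW}. What is new is
that the subspaces are obtained from a previous formula, which keeps the inner
product positive definite, and that the assembly permits iteration.

Section~\ref{sec:sos} fixes notation and recalls the classical examples.
Section~\ref{sec:triple} translates formulas into triple algebras. Signings are
constructed in Section~\ref{sec:sign}. Section~\ref{sec:power} treats packings and
assembly and ends with the power construction, Theorem~\ref{th:power}. Its
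iteration in Section~\ref{sec:iter} proves the two theorems above, and
Section~\ref{sec:concl} lists what remains open.

\section{Sums of squares formulas}\label{sec:sos}

\subsection{The Hurwitz equations and the gain}
All Euclidean spaces below come with distinguished orthonormal bases, and tensor
products and spaces of matrices carry the induced ones. A formula of size
$[r,s,t]$ is the same as a bilinear map $f\colon V\times W\to Z$ between
Euclidean spaces of dimensions $r$, $s$, $t$ such that
\begin{equation}\label{norm}
|f(v,w)|=|v|\,|w|,\qquad v\in V,\ w\in W.
\end{equation}
Define $A(v)\colon W\to Z$ and $B(w)\colon V\to Z$ by $A(v)w=f(v,w)=B(w)v$, and
write $A_a=A(e_a)$ for the basis vectors $e_a$ of $V$. Then \eqref{norm} is
equivalent to the \emph{Hurwitz equations}
\begin{equation}\label{hurwitz}
A_a^\T A_a=I,\qquad A_a^\T A_c\ \text{ is skew-symmetric for } a\ne c.
\end{equation}

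\begin{definition}
The \emph{gain} of a formula of size $[r,s,t]$ is the number $g=rs/t$.
\end{definition}

The trivial formula $f(v,w)=v\otimes w$ has gain $1$. Every formula has gain at
most $\min(r,s)$, because $A(v)$ and $B(w)$ are injective for nonzero $v$ and $w$.

\begin{example}\label{ex:oct}
Multiplication of octonions is a formula of size $[8,8,8]$ with integer
coefficients. Its gain is $8$. This is the only outside input to our proofs,
apart from linear algebra.
\end{example}

\begin{example}\label{ex:HR}
For $s=2^{4\alpha+\beta}\cdot\mathrm{odd}$ with $0\le\beta\le3$, put
$\rho(s)=8\alpha+2^\beta$. The Hurwitz--Radon theorem \cite{Ra,Hu2} says that a
formula of size $[r,s,s]$ exists if and only if $r\le\rho(s)$. The largest gain
of such a formula is $\rho(s)$, which is about $2\log_2s$ when $s$ is a power of $2$.
\end{example}

\subsection{Tiling}
A formula of large gain can be reused in all larger sizes.

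\begin{lemma}\label{lem:tile}
Suppose that there is a formula of size $[r_0,s_0,t_0]$ and gain $g$. For all
$r\ge r_0$ and $s\ge s_0$ there is a formula of size $[r,s,t]$, over the same
coefficient ring, with $t\le4rs/g$.
\end{lemma}

\begin{proof}
Divide the variables $x_i$ into $\lceil r/r_0\rceil$ blocks of length $r_0$ and
the variables $y_j$ into $\lceil s/s_0\rceil$ blocks of length $s_0$, filling the
last blocks with zeros. Apply the given formula to each pair of blocks and add.
The number of squares is
$\lceil r/r_0\rceil\lceil s/s_0\rceil t_0\le(2r/r_0)(2s/s_0)t_0=4rs/g$.
\end{proof}

Applied to Example~\ref{ex:HR}, this lemma gives \eqref{HR}.

\section{The triple algebra of a formula}\label{sec:triple}

The following definition is the tripling construction of \cite{FT}, with the
three summands allowed to differ.

\begin{definition}
The \emph{triple} of a bilinear map $f\colon V\times W\to Z$ is the orthogonal sum
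$V\oplus W\oplus Z$ with the commutative product obtained by polarizing the cubic
form $\scal{f(v,w)}{z}$. Each summand has zero square, and
\[
v\cdot w=f(v,w),\qquad v\cdot z=A(v)^\T z,\qquad w\cdot z=B(w)^\T z.
\]
Multiplication by an element $u$ is denoted by $L(u)$.
\end{definition}

\begin{proposition}\label{pro:triple}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $f$ is a formula.
\item[(ii)] $L(v)^2=|v|^2I$ on $W$ for all $v\in V$.
\item[(iii)] $L(w)^2=|w|^2I$ on $V$ for all $w\in W$.
\end{enumerate}
When they hold,
\begin{equation}\label{second}
B(w)^\T B(w')-\scal{w}{w'}I\quad\text{is skew-symmetric for all } w,w'\in W.
\end{equation}
\end{proposition}

\begin{proof}
The restrictions in (ii) and (iii) are the symmetric operators $A(v)^\T A(v)$ and
$B(w)^\T B(w)$. Their quadratic forms, evaluated at $w$ and at $v$ respectively,
both equal $|f(v,w)|^2$. Hence each of (ii) and (iii) is equivalent to
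\eqref{norm}. Polarizing (iii) gives
$B(w)^\T B(w')+B(w')^\T B(w)=2\scal{w}{w'}I$, which is \eqref{second}.
\end{proof}

\begin{remark}
It follows that $L(u)^3=|u|^2L(u)$ for every $u$ in $V$ or in $W$. This is the
form that the quasicomposition law of \cite{FT} takes in a triple. For $v\ne0$
the kernel of $L(v)$ in $Z$ has dimension $t-s$, which plays the part of the
defect. The Hurwitz--Radon theorem governs the case of defect zero. Our formulas
have very large defect.
\end{remark}

\begin{remark}\label{rem:tensor}
Let $A_a$ satisfy \eqref{hurwitz} and consider the matrices
$A_{a_1}\otimes A_{a_2}$. The product
$A_{a_1}^\T A_{c_1}\otimes A_{a_2}^\T A_{c_2}$ is skew-symmetric when exactly one
of the inequalities $a_1\ne c_1$, $a_2\ne c_2$ holds, but symmetric when both
hold. This wrong sign is the only obstacle to multiplying gains.
\end{remark}

\section{Signings}\label{sec:sign}

\subsection{Clifford monomials}
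On $\F^{2b}=\F^b\times\F^b$ consider the quadratic form
\[
N(x)=p\cdot q,\qquad x=(p,q).
\]
The same letter is used for all $b$. Index the basis of $\R^{2^b}$ by
$z\in\F^b$, and define signed permutation matrices $P_x$ by
\[
P_xe_z=(-1)^{q\cdot z}e_{z+p}.
\]
These are the familiar real Pauli matrices.

\begin{lemma}\label{lem:pauli}
Let $x,y\in\F^{2b}$. Each of the matrices $P_x^\T P_y$ and $P_yP_x^\T$ is
symmetric if $N(x+y)=0$ and skew-symmetric if $N(x+y)=1$. If $x\ne y$, both have
trace zero.
\end{lemma}

\begin{proof}
For $x=(p,q)$ and $y=(p',q')$ the definition gives
$P_xP_y=(-1)^{q\cdot p'}P_{x+y}$. Hence $P_x^2=(-1)^{N(x)}I$ and, since $P_x$ is
orthogonal, $P_x^\T=(-1)^{N(x)}P_x$. Both matrices in the statement are therefore
equal to $\pm P_{x+y}$, which has the asserted symmetry. Finally, $\tr P_x=0$ for
$x\ne0$. Indeed, the diagonal vanishes if $p\ne0$, and the trace is
$\sum_z(-1)^{q\cdot z}=0$ if $p=0$ and $q\ne0$.
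\end{proof}

\subsection{Prescribed anticommutation}

\begin{definition}
Let $G$ be a finite vector space over $\F$ and let $\Delta\subset G\setminus\{0\}$.
A \emph{$\Delta$-signing of order $h$} is a family of orthogonal $h\times h$
matrices $U_x$, $x\in G$, such that $U_x^\T U_y$ is skew-symmetric whenever
$x+y\in\Delta$.
\end{definition}

\begin{lemma}\label{lem:rank}
Let $X$ be a finite set, and let $D\colon X\times X\to\F$ be a symmetric matrix
with zero diagonal and rank at most $2j+1$. There is a map
$\varphi\colon X\to\F^{2(j+1)}$ such that $N(\varphi(x)+\varphi(y))=D(x,y)$ for
all $x,y\in X$.
\end{lemma}

\begin{proof}
The matrix $D$ defines an alternating bilinear form on $\F^X$. Its rank is even,
hence at most $2j$. Choose a symplectic basis in the quotient by the radical.
Taking coordinates, and adding zeros if necessary, we obtain maps
$p,q\colon X\to\F^j$ with
\[
D(x,y)=p(x)\cdot q(y)+p(y)\cdot q(x).
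\]
Put $\nu(x)=p(x)\cdot q(x)$ and
$\varphi(x)=\bigl((p(x),\nu(x)),(q(x),\nu(x))\bigr)$. Then
\begin{align*}
N(\varphi(x)+\varphi(y))
&=(p(x)+p(y))\cdot(q(x)+q(y))+(\nu(x)+\nu(y))^2\\
&=\nu(x)+\nu(y)+D(x,y)+\nu(x)+\nu(y)=D(x,y).\qedhere
\end{align*}
\end{proof}

For integers $b,l\ge1$ define
\begin{equation}\label{Delta}
G_{b,l}=(\F^{2b})^l,\qquad
\Delta_{b,l}=\{(d_1,\dots,d_l)\in G_{b,l}:N(d_i)=1\text{ for some }i\},
\end{equation}
and
\begin{equation}\label{m}
m(b,l)=\tfrac12(2b+2)^l+1.
\end{equation}

\begin{proposition}\label{pro:sign}
There is a $\Delta_{b,l}$-signing of order $2^{m(b,l)}$ that consists of signed
permutation matrices.
\end{proposition}

\begin{proof}
For $x,y\in G_{b,l}$ put
\[
D(x,y)=1+\prod_{i=1}^l\bigl(1+N(x_i+y_i)\bigr)\in\F.
\]
This matrix is symmetric with zero diagonal, and $D(x,y)=1$ exactly when
$x+y\in\Delta_{b,l}$. If $x_i=(p,q)$ and $y_i=(p',q')$, then
\[
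1+N(x_i+y_i)=\bigl(1+N(x_i)\bigr)+N(y_i)+p\cdot q'+q\cdot p'.
\]
The right side is a sum of $2b+2$ terms, each a product of a function of $x$ and
a function of $y$. Expanding the product over $i$ shows that $D$ has rank at most
$(2b+2)^l+1$. Apply Lemma~\ref{lem:rank} with $2j=(2b+2)^l$, and set
$U_x=P_{\varphi(x)}$. These matrices have order $2^{j+1}=2^{m(b,l)}$, and they form
a signing by Lemma~\ref{lem:pauli}.
\end{proof}

For fixed $l$, the logarithm of the order is polynomial in $b$, although the
number of matrices is exponential in $b$.

\section{The power construction}\label{sec:power}

\subsection{From formulas to packings}

\begin{definition}
Let $G$ and $\Delta$ be as above. A \emph{$\Delta$-packing of size $(s,t)$} is a
family of real $t\times s$ matrices $\Xi_x$, $x\in G$, such that
\[
\Xi_x^\T\Xi_x=I,\qquad \Xi_x^\T\Xi_y=0\quad\text{whenever } x\ne y
\text{ and } x+y\notin\Delta.
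\]
\end{definition}

Thus the images of the $\Xi_x$ are $s$-dimensional subspaces of $\R^t$, and two
different ones may fail to be orthogonal only if the sum of their indices lies in
$\Delta$.

\begin{proposition}\label{pro:pack}
Suppose that there is a formula of size $[r,s,t]$ with $r=2^b$, $b\ge1$. Then for
every $l\ge1$ there is a $\Delta_{b,l}$-packing of size $(s^l,r^lt^l)$. If $l$ is
even and the formula has coefficients in $\Z[1/2]$, then the packing has entries
in $\Z[1/2]$.
\end{proposition}

\begin{proof}
Identify $V$ with $\R^{2^b}$, so that the matrices $P_x$ act on $V$. The space
$\Hom(V,Z)$, with the inner product $\tr(X^\T Y)$, has dimension $rt$. For
$x\in\F^{2b}$ define
\[
\xi_x\colon W\to\Hom(V,Z),\qquad \xi_xw=r^{-1/2}B(w)P_x.
\]
Then
\[
\scal{\xi_xw}{\xi_yw'}=\frac1r\tr\bigl(B(w)^\T B(w')\,P_yP_x^\T\bigr).
\]
Suppose that $N(x+y)=0$. By Lemma~\ref{lem:pauli} the matrix $P_yP_x^\T$ is
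symmetric, so its product with any skew-symmetric matrix has trace zero. By
\eqref{second} we may therefore replace $B(w)^\T B(w')$ with $\scal{w}{w'}I$. Using
Lemma~\ref{lem:pauli} once more, we obtain
\begin{equation}\label{xi}
\xi_x^\T\xi_x=I,\qquad \xi_x^\T\xi_y=0\quad\text{if } x\ne y\text{ and } N(x+y)=0.
\end{equation}

For $x=(x_1,\dots,x_l)\in G_{b,l}$ put
$\Xi_x=\xi_{x_1}\otimes\dots\otimes\xi_{x_l}$. Then
\[
\Xi_x^\T\Xi_y=\xi_{x_1}^\T\xi_{y_1}\otimes\dots\otimes\xi_{x_l}^\T\xi_{y_l}.
\]
This is the identity when $x=y$. If $x\ne y$ and $x+y\notin\Delta_{b,l}$, then
$x_i\ne y_i$ for some $i$, and $N(x_i+y_i)=0$ for all $i$. One of the factors then
vanishes by \eqref{xi}. Hence the $\Xi_x$ form a packing of the stated size.

Each entry of $\Xi_x$ is $\pm r^{-l/2}$ times a product of $l$ coefficients of the
formula. This proves the last assertion.
\end{proof}

\subsection{From packings to formulas}

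\begin{proposition}\label{pro:assemble}
A $\Delta$-packing of size $(s,t)$ and a $\Delta$-signing of order $h$ on the same
space $G$ determine a formula of size
\[
\bigl[\,|G|,\ h|G|s,\ h|G|t\,\bigr].
\]
Its coefficients are zeros and products of an entry of the packing with an entry
of the signing.
\end{proposition}

\begin{proof}
Let $\R^G$ have the orthonormal basis $e_x$, $x\in G$. For $a\in G$ define
\[
Y_a\colon\R^G\otimes\R^s\to\R^G\otimes\R^t,\qquad
Y_a(e_x\otimes w)=e_{x+a}\otimes\Xi_xw.
\]
For $a,c\in G$ we have
\begin{equation}\label{Y}
\scal{Y_a(e_x\otimes w)}{Y_c(e_y\otimes w')}=
\begin{cases}
\scal{\Xi_xw}{\Xi_yw'}&\text{if } x+y=a+c,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The right side does not change when $a$ and $c$ are interchanged. Hence
$Y_a^\T Y_c=Y_c^\T Y_a$, that is, $Y_a^\T Y_c$ is symmetric. By \eqref{Y} and the
definition of a packing, $Y_a^\T Y_a=I$, and $Y_a^\T Y_c=0$ if $a\ne c$ and
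$a+c\notin\Delta$.

Now put $A_a=U_a\otimes Y_a$. These are $|G|$ matrices with $h|G|t$ rows and
$h|G|s$ columns, and
\[
A_a^\T A_c=U_a^\T U_c\otimes Y_a^\T Y_c.
\]
If $a=c$, this is the identity. If $a+c\in\Delta$, it is the tensor product of a
skew-symmetric matrix and a symmetric one, so it is skew-symmetric. In the
remaining case it is zero. Thus the Hurwitz equations \eqref{hurwitz} hold.
\end{proof}

\begin{remark}\label{rem:small}
The same data give a simpler formula, with $\R^G\otimes\R^s$ as first summand and
$\R^h$ as second, namely
$(\sum_x e_x\otimes w_x,\,u)\mapsto\sum_xU_xu\otimes\Xi_xw_x$. This is the pattern
used in \cite{Hr}. In it, neither summand is as small as $\R^G$. The shift
$x\mapsto x+a$ in the definition of $Y_a$ moves both $\R^s$ and $\R^h$ into the
second summand without changing the gain. This matters because the order of the
next signing depends only on the dimension of the first summand.
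\end{remark}

\subsection{Powers of a formula}

\begin{theorem}\label{th:power}
Suppose that there is a formula of size $[2^b,s,t]$ and gain $g$, where $b\ge1$.
Let $l\ge1$, and let $m=m(b,l)$ be given by \eqref{m}. Then there is a formula of
size
\[
\bigl[\,2^{2bl},\ 2^{m+2bl}s^l,\ 2^{m+3bl}t^l\,\bigr],
\]
and its gain is $g^l$. If $l$ is even and the first formula has coefficients in
$\Z[1/2]$, then so does the second.
\end{theorem}

\begin{proof}
Take $G=G_{b,l}$ and $\Delta=\Delta_{b,l}$, so that $|G|=2^{2bl}$.
Proposition~\ref{pro:pack} gives a $\Delta$-packing of size $(s^l,2^{bl}t^l)$, and
Proposition~\ref{pro:sign} gives a $\Delta$-signing of order $2^m$ with integer
entries. Proposition~\ref{pro:assemble} yields a formula of the stated size and
with the stated coefficients. Its gain is
\[
\frac{2^{2bl}\cdot2^{m+2bl}s^l}{2^{m+3bl}t^l}=\Bigl(\frac{2^bs}{t}\Bigr)^l=g^l.
\qedhere
\]
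\end{proof}

\section{Iteration and the bounds for the Hurwitz problem}\label{sec:iter}

Fix an even $l\ge2$. Start with the octonions (Example~\ref{ex:oct}) and apply
Theorem~\ref{th:power} repeatedly. After $k$ steps we have a formula of size
$[2^{b_k},2^{\sigma_k},2^{\tau_k}]$ with coefficients in $\Z[1/2]$ and gain $g_k$,
where
\begin{equation}\label{seq}
b_k=3(2l)^k,\qquad \log_2g_k=3l^k,
\end{equation}
and
\begin{equation}\label{rec}
\sigma_0=3,\qquad \sigma_{k+1}=l\sigma_k+2lb_k+\tfrac12(2b_k+2)^l+1.
\end{equation}
Table~\ref{tab} shows the first steps for $l=2$. The gain overtakes that of the
Hurwitz--Radon formula with the same second summand at $k=2$.

\begin{table}[ht]
\renewcommand\arraystretch{1.3}
\begin{tabular}{c|c|c|c|c|c}
$k$&$b_k$&$\sigma_k$&$\tau_k$&$g_k$&$\rho(2^{\sigma_k})$\\\hline
$0$&$3$&$3$&$3$&$8$&$8$\\
$1$&$12$&$51$&$57$&$64$&$104$\\
$2$&$48$&$489$&$525$&$4\,096$&$978$\\
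$3$&$192$&$5973$&$6141$&$16\,777\,216$&$11\,946$
\end{tabular}
\medskip
\caption{Repeated squares of the octonions.}\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $l=2$. Then $b_k=3\cdot4^k$, $\log_2g_k=3\cdot2^k$, and
\[
\sigma_{k+1}=2\sigma_k+2b_k^2+8b_k+3.
\]
We claim that $\sigma_k\le b_k^2/2$. This is true for $k=0$. If it is true for
$k$, then, since $8b+3\le5b^2$ for $b\ge3$,
\[
\sigma_{k+1}\le3b_k^2+8b_k+3\le8b_k^2=b_{k+1}^2/2.
\]
Also $b_k\le b_k^2/2$. Thus the first two dimensions of the $k$th formula are at
most $2^{\lambda_k}$, where $\lambda_k=b_k^2/2=\frac92\,16^k$.

Put $\lambda=\log_2n$. If $\lambda<\frac92$, then $4\cdot2^{-\lambda^{1/4}}\ge1$ and
the trivial formula suffices. Otherwise let $k$ be the largest integer with
$\lambda_k\le\lambda$. Then $2^{b_k}\le n\le r$ and $2^{\sigma_k}\le n\le s$, so
Lemma~\ref{lem:tile} gives a formula of size $[r,s,t]$ with $t\le4rs/g_k$. By the
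maximality of $k$,
\[
\lambda<\lambda_{k+1}=72\cdot16^k<(3\cdot2^k)^4=(\log_2g_k)^4.
\]
Hence $g_k>2^{\lambda^{1/4}}$, as required. The last assertion of the theorem
follows because $2^{\lambda^{1/4}}$ grows faster than every power of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
Use the $k$th formula for the given $l$. Since $(2l)^\theta=l$ and $\theta<1$,
\eqref{seq} gives $b_k^\theta=3^\theta l^k\le\log_2g_k$. This is the bound for $t$.

It remains to show that $\sigma_k\le b_k^l$. This holds for $k=0$. Assume it for
$k$, and write $b=b_k\ge3$ and $b'=b_{k+1}=2lb\ge12$. Then
\[
l\sigma_k\le\frac{l}{(2l)^l}(b')^l\le\frac18(b')^l,\qquad
2lb+1=b'+1\le\frac18(b')^l.
\]
Moreover $2b+2\le\frac83b\le\frac23b'$, so that
$\frac12(2b+2)^l\le\frac29(b')^l$. Adding these three estimates and using
\eqref{rec} gives $\sigma_{k+1}\le(b')^l$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

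Theorem~\ref{th:main} determines that \eqref{HR} is not sharp, but it leaves the
order of $n*n$ undetermined. The exponent $1/4$ comes from two losses. Squaring
doubles $\log g$ but quadruples $\log r$, because a space of dimension $r$ carries
$r^2$ Clifford monomials. In addition, the signing for the square has order
$2^{O((\log r)^2)}$. Larger values of $l$ reduce the first loss and increase the
second, as Theorem~\ref{th:second} shows. We have not tried to optimize the
exponent by varying $l$ from step to step. A power saving by this route would
require removing both losses.

The gain $g_k$ is unbounded by any power of the logarithm of the dimensions.
Thus the logarithmic bound of Hurwitz and Radon, which is exact at defect zero,
has no polylogarithmic analogue once a defect is allowed.

The denominators in our formulas enter through the normalization in
Proposition~\ref{pro:pack}. They cannot simply be cleared, since the resulting
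matrices have many nonzero entries in each column, whereas an integer matrix with
orthonormal columns has one. We do not know whether \eqref{HR} can be improved
over $\Z$.

Finally, the construction uses only two of the three summands of the triple,
because the quasicomposition law is not available on the third. It would be
interesting to know whether there is a comparable power construction for the
triples of \cite{FT}, in which all three summands obey this law, or for some
weakening of them.

\end{document}
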